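\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}

\title[Tails of sums of products]{Logarithmic and exact tails of sums of products of random variables bounded by one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random iterated equation, perpetuity, tail asymptotic, Dickman function}
\subjclass[2020]{Primary 60H25; secondary 60F10}

\begin{document}

\begin{abstract}
Let $R=1+M_1+M_1M_2+\cdots$, where the $M_i$ are independent copies of a random variable $M\in[0,1)$ with essential supremum $1$. We find the asymptotics of $\ln\P(R>x)$ for every such $M$, and more generally for every unbounded perpetuity $R\stackrel d=Q+MR$ with $0\le M<1$ and $Q\ge0$ having a finite moment of some positive order. We then find the asymptotics of $\P(R>x)$ itself, up to a constant factor, for a class of laws containing all those with $-\ln\P(M>1-1/x)=O(x^\alpha)$, $\alpha<1/2$. No smoothness or regular variation is assumed, and the exponent $1/2$ cannot be increased.
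\end{abstract}

\maketitle

\section{Introduction}

Let $(M_n,Q_n)_{n\ge1}$ be independent copies of a vector $(M,Q)$ with $0\le M<1$, $Q\ge0$ and $\E\ln^+Q<\infty$. The \emph{perpetuity}
\[
R=\sum_{n\ge1}Q_n\Pi_{n-1},\qquad \Pi_n=M_1\cdots M_n,
\]
is finite and solves $R\stackrel d=Q+MR$, with $R$ independent of $(M,Q)$ on the right. It is the limit in law of the chain
\begin{equation}\label{it}
R_0=0,\qquad R_n=Q_n+M_nR_{n-1},
\end{equation}
and it dominates each $R_n$ stochastically; see \cite{Ver79}. Our main interest is in the case
\begin{equation}\label{std}
Q=1,\qquad \P(0\le M<1)=1,\qquad \operatorname{ess\,sup}M=1 .
\end{equation}
Other positive constants $Q$ follow by scaling, and an atom of $M$ at $1$ is covered by \cite[Corollary 4.1]{K17}. Under \eqref{std} we write
\[
k(x)=-\ln\P(M>1-1/x),\qquad f(x)=xk(x),\qquad x\ge1 .
\]
The function $k$ is finite and nondecreasing, and it tends to infinity.

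Ko{\l}odziejek \cite{K17} proved that $-\ln\P(R>x)$ is asymptotic to an explicit multiple of $f(x)$ under any one of three regularity assumptions on $f$. We strengthen this in two ways. First, we remove the assumptions: for every law of $M$, the function $-\ln\P(R>x)$ is asymptotic to the cost of the cheapest path of \eqref{it} that exceeds $x$. This cost is given by an explicit integral, up to a unit shift of $x$. Second, we remove the logarithm for a large class of laws. To our knowledge, the asymptotics of $\P(R>x)$ under \eqref{std} was previously known only when a power of $M$ is uniformly distributed.

Section \ref{sec:tilt} introduces an exponential change of measure, and Section \ref{sec:prev} reviews earlier work. The results are stated in Section \ref{sec:main}. The logarithmic upper and lower bounds for the tail are proved in Sections \ref{sec:up} and \ref{sec:low}, and the exact asymptotics in Section \ref{sec:exact}. Section \ref{sec:ex} shows that our growth exponents are optimal. In Section \ref{sec:rem} we answer the questions raised at the end of \cite{K17}.

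\section{Exponential tilting}\label{sec:tilt}

Assume \eqref{std} and put $U=1/M-1\in(0,\infty]$. The function $G(y)=\P(R>y+1)$ is positive and satisfies
\begin{equation}\label{Geq}
G(y)=\E\,G(y-X),\qquad\text{where } X=1-yU,\quad y>0 .
\end{equation}
The function $\Phi(s)=-\ln\E e^{-sU}$ is smooth, strictly concave and increases to infinity, while $\Phi(s)/s$ decreases to $0$. Hence, for $y$ at least some $y_0$, there is a unique $\xi=\xi(y)>0$ with
\begin{equation}\label{xi}
\E e^{\xi X}=1 .
\end{equation}
Indeed, with $s=s(y)=y\xi$, this equation reads $\Phi(s)=\xi$, or $\Phi(s)/s=1/y$. Both $s$ and $\xi$ increase to infinity. Let $\P_y$ be the law of $M$ tilted by $e^{\xi X}$, and define the following functions of $y$:
\[
m=\E_yX=1-y\Phi'(s)\in(0,1),\qquad v=\operatorname{Var}_yX=-y^2\Phi''(s),\qquad D=\xi m,\qquad \eps=\frac{\xi}{my}.
\]
Except on $\Phi$, primes denote derivatives in $y$. Differentiating $\Phi(s)=s/y$ and the formulas for $m$ and $v$, we get
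\begin{equation}\label{der}
\begin{gathered}
s'=\eps y,\qquad \xi'=(1-m)\eps=\eps-\frac\xi y,\qquad (\ln s)'=\frac\eps\xi=\frac1{my},\\
m'=\eps v-\frac{1-m}y,\qquad v'=\frac{2v}y+\eps\,\E_y(X-m)^3,\qquad (\ln D)'=\frac{\eps v}m .
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{Xtail}
X\le1,\qquad \P_y(X\le-u)\le e^{-\xi u}\quad(u\ge0).
\end{equation}

\begin{lemma}\label{lem:k}
For large $y$ we have $\xi(y)\le2k(2y+1)$ and $D(y)\ge\frac12k(y/2)-\ln2$. In particular, $D$ increases to infinity and $\xi'\le\eps=O\big(k(3y)^2/(yk(y/2))\big)$.
\end{lemma}

\begin{proof}
If $M>1-1/(2y+1)$, then $X>1/2$, so \eqref{xi} gives the first bound. Next, $D=\E_y[\xi X]$ is the relative entropy of $\P_y$ with respect to $\P$. For any event $F$ it is therefore at least $-\P_y(F)\ln\P(F)-\ln2$. Take $F=\{X>-1\}$, for which $\P_y(F)\ge1-e^{-\xi}\ge1/2$ and $\P(F)=e^{-k(y/2+1)}$. The last claim follows from $\eps=\xi^2/(yD)$.
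\end{proof}

Finally, set
\begin{equation}\label{S}
\eta=\xi'\,\frac{\E_yX^2}{2\,\E_yX}=\frac{\xi'}2\Big(m+\frac vm\Big),\qquad S(y)=\int_{y_0}^y\big(\xi(u)+\eta(u)\big)\,du .
\end{equation}

\section{Previous results}\label{sec:prev}

We write $R(\rho)$ for the class of regularly varying functions of index $\rho$, and $\Gamma$ for de Haan's class; see \cite{BGT}. Building on \cite{GG96,HW09,Hit10}, Ko{\l}odziejek \cite[Theorem 4.1]{K17} showed under \eqref{std} that
\begin{equation}\label{BK}
\lim_{x\to\infty}\frac{-\ln\P(R>x)}{f(x)}=
\begin{cases}
(\rho/(\rho-1))^{\rho-1},& f\in R(\rho),\ \rho>1,\\
e,& f\in\Gamma,\\
1,& f\in R(1)\text{ ultimately strictly convex.}
\end{cases}
\end{equation}
Random $Q$ was treated by Ko{\l}odziejek \cite{K18} and by Le Bihan and Ko{\l}odziejek \cite{LK25}, in both cases under regular variation assumptions. The latter paper allows $M$ and $Q$ to be dependent, provided that a limiting ``local dependence measure'' exists.

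Exact asymptotics go back to de Bruijn \cite{dB51} for uniform $M$ and to Vervaat \cite{Ver72} for $M$ with the $\mathrm{Beta}(p,1)$ law. Recently A.~Iksanov and O.~Iksanov \cite{II26} extended them to an independent random $Q$ bounded above, still with $M\sim\mathrm{Beta}(p,1)$. For these laws the moment generating function of $R$ is explicit, which it is not in general. For exponential functionals of subordinators, exact asymptotics are due to Haas \cite{Haas} and to Minchev and Savov \cite{MS}.

Several ideas below have earlier sources. Bounding the tail from below along one path is the method of \cite{GG96,K17,K18}. Using the optimal cost as a Lyapunov function is modelled on the quasipotential of \cite{FW}. State-dependent exponential tilting is a known tool for stationary laws of Markov chains; see \cite{DKW}. Starting from a near-maximum of a bounded harmonic function, as we do in Lemma \ref{lem:swap}, is the device used in the classical proof of the renewal theorem \cite[Chapter XI]{Fel}.

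\section{Main results}\label{sec:main}

For $u,w\ge0$, let $c(u,w)=-\ln\P(Q+Mu\ge w)$ be the \emph{cost} of a step from $u$ to $w$, and put
\begin{equation}\label{J}
J(x)=\inf\Big\{\sum_{i=1}^nc(x_{i-1},x_i):\ n\ge1,\ x_0=0,\ x_i\ge0,\ x_n>x\Big\}.
\end{equation}
For $Q=1$ this is the infimum of $-\sum_i\ln\P(M\ge m_i)$ over finite sequences with $1+m_1+m_1m_2+\dots+m_1\cdots m_n>x$.

\begin{thm}\label{thm:J}
Let $0\le M<1$ and $Q\ge0$ have any joint law such that $\E Q^p<\infty$ for some $p>0$ and $R$ is unbounded. For every $\vartheta\in(0,1)$ there is $C_\vartheta<\infty$ with
\[
e^{-J(x)}\le\P(R>x)\le C_\vartheta e^{-\vartheta J(x)},\qquad x\ge0 .
\]
In particular, $-\ln\P(R>x)\sim J(x)$.
\end{thm}

Under \eqref{std}, the cost can be expressed through
\[
\lambda(y)=\inf_{t>y}\frac{f(t)}{t-y},\qquad V(x)=\int_1^x\lambda(y)\,dy .
\]
The function $\lambda$ is nondecreasing and $\lambda\ge k$.

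\begin{thm}\label{thm:V}
For every law satisfying \eqref{std},
\[
(1+o(1))V(x)\le-\ln\P(R>x)\le V(x+1)+O(1).
\]
Moreover, $-\ln\P(R>x)\sim V(x)$ under any one of the following conditions:
\begin{enumerate}
\item[(i)] $k(x)=O(x)$;
\item[(ii)] $k(2x)=O(k(x))$;
\item[(iii)] $f$ is asymptotically equivalent to an ultimately convex function.
\end{enumerate}
\end{thm}

Regularly varying $f$ satisfy (ii), and $f\in\Gamma$ satisfy (iii) by \cite[Section 2]{K17}. So every case of \eqref{BK} is covered.

\begin{thm}\label{thm:exact}
Assume \eqref{std} and
\begin{equation}\label{H}
\xi'(y)=O(y^{-\delta})\qquad\text{for some }\delta\in(0,1).
\end{equation}
Then there is $C\in(0,\infty)$ such that, with $S$ given by \eqref{S},
\begin{equation}\label{exact}
\P(R>x)\sim C\,e^{-S(x-1)} .
\end{equation}
\end{thm}

By Lemma \ref{lem:k}, condition \eqref{H} holds in each of the following cases:
\begin{itemize}
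\item $k(x)=O(x^\alpha)$ for some $\alpha<1/2$;
\item $f\in R(\rho)$ with $1\le\rho<2$.
\end{itemize}
The law of $M$ may be discrete or singular.

\begin{proposition}\label{prop:sharp}
For every $\alpha>1$ there is a law satisfying \eqref{std} and $k(x)=O(x^\alpha)$ for which $-\ln\P(R>x)\not\sim V(x)$. For every $\alpha>1/2$ there is such a law for which \eqref{exact} fails.
\end{proposition}

Here is an explicit instance of Theorem \ref{thm:exact}. The case $q=1$ is the one known from \cite{dB51,Ver72,II26}.

\begin{corollary}
Let $Q=1$ and $M\sim\mathrm{Beta}(p,q)$, and put $A_0=\Gamma(p+q)/\Gamma(p)$. Let $\zeta=\zeta(x)$ be the larger root of $A_0e^\zeta=(x\zeta)^q$. Then, for some $C\in(0,\infty)$,
\[
\P(R>x)\sim C\,\frac{x^{q/2}}{(\ln x)^p}\exp\Big(-x\zeta+A_0^{1/q}\int_1^{\zeta/q}\frac{e^u}u\,du\Big).
\]
\end{corollary}

\begin{proof}
Here $k(x)=O(\ln x)$, and $U$ has density $u^{q-1}(1+u)^{-p-q}/B(p,q)$. Watson's lemma gives
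\[
\Phi(s)=q\ln s-\ln A_0+\frac{q(p+q)}s+O(s^{-2}),\qquad\Phi'(s)=\frac qs+O(s^{-2}),\qquad\Phi''(s)=O(s^{-2}).
\]
Since $\zeta'(y)=q\zeta/(y(\zeta-q))$, it follows that $\xi=\zeta+(p+q)\zeta'/\zeta+O(y^{-2})$. Also $m+v/m=1-q/\xi+O(\xi^{-2})$. Up to additive constants and $o(1)$, the integral of $\eta$ is therefore $(\xi-q\ln\xi)/2$, that is, $\frac q2\ln y$. Hence
\[
G(y)\sim C'y^{-q/2}\zeta^{-p-q}\exp\Big(-\int^y\zeta\Big).
\]
Put $y=x-1$ and use $\exp\int_{x-1}^x\zeta\sim(x\zeta)^q/A_0$ and $\zeta\sim q\ln x$. Finally, integrate $\int\zeta\,dx$ by parts, using $x=A_0^{1/q}e^{\zeta/q}/\zeta$.
\end{proof}

\section{Upper bound}\label{sec:up}

\subsection*{Theorem \ref{thm:J}}
Given $x$, we have $\P(R_n>x)>0$ for some $n$, and $c(R_{i-1},R_i)<\infty$ a.s. Hence $J(x)<\infty$. Let $J_-(r)$ be defined as in \eqref{J}, with the constraint $x_n\ge r$. This function is finite and nondecreasing, and $J_-(r)\ge J(x)$ for $r>x$. Since $c$ is nonincreasing in its first argument, appending one step to a path gives
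\[
J_-(Q+Mr)\le J_-(r)+E_r,\qquad E_r:=c(r,Q+Mr).
\]
The variable $e^{-E_r}$ is the function $w\mapsto\P(Q+Mr\ge w)$ evaluated at $Q+Mr$. Therefore $\P(E_r>u)\le e^{-u}$ for all $r,u\ge0$.

Choose $\alpha>1$ with $\alpha^2\vartheta<1$, let $\alpha^*$ be its conjugate exponent, and put
\[
\beta=\frac p{\alpha\alpha^*},\qquad g(r)=e^{\vartheta J_-(r)}(1+r)^\beta .
\]
Then $g(Q+Mr)/g(r)\le e^{\vartheta E_r}(1+Q)^\beta$. By H\"older's inequality these ratios are bounded in $L^\alpha$, so they are uniformly integrable. Since $M<1$, almost surely $Q+Mr\le r$ for all large $r$, and then $J_-(Q+Mr)\le J_-(r)$. Consequently,
\[
\limsup_{r\to\infty}\E\,\frac{g(Q+Mr)}{g(r)}\le\E M^\beta<1 .
\]
As $g$ is locally bounded, there are $\gamma<1$ and $C<\infty$ with $\E g(Q+Mr)\le\gamma g(r)+C$ for all $r\ge0$. Hence $\sup_n\E g(R_n)<\infty$, and Markov's inequality gives
\[
\P(R>x)\le\liminf_n\P(R_n>x)\le e^{-\vartheta J(x)}\sup_n\E g(R_n).
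\]

\subsection*{Theorem \ref{thm:V}}
It suffices to show that $J(x)\ge(1+o(1))V(x)$. Consider a step of finite cost from $u\ge1$ to $w>u$. Then $w<u+1$, so $w=1+(1-1/t)u$ for some $t>u$. We have
\[
c(u,w)=k(t-),\qquad w-u=\frac{t-u}t,\qquad t-w=(t-u)(1-1/t)>0 .
\]
For $z\in[u,w]$ it follows that
\[
\Big(1-\frac1z\Big)\lambda(z)\le\Big(1-\frac1t\Big)\frac{t\,k(t-)}{t-w}=\frac{c(u,w)}{w-u}.
\]
In any path of finite cost that exceeds $x$, such steps cover $[2,x]$. Thus
\[
J(x)\ge\int_2^x(1-1/z)\lambda(z)\,dz\sim V(x).
\]

\section{Lower bound}\label{sec:low}

\subsection*{Theorem \ref{thm:J}}
For a path as in \eqref{J}, the independent events $\{Q_i+M_ix_{i-1}\ge x_i\}$ together imply $R_n\ge x_n>x$. Hence $\P(R>x)\ge e^{-J(x)}$. In particular $J(x)\to\infty$, and the proof of Theorem \ref{thm:J} is complete.

\subsection*{Theorem \ref{thm:V}}
We bound $J$ from above. Fix $u_0$ with $k(u_0)>0$; it can be reached at finite cost. Let $\gamma>0$. From a point $u\in[u_0,x]$, choose $t>u$ with
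\begin{equation}\label{greedy}
\frac{f(t)}{t-u}\le(1+\gamma)\lambda(u),
\end{equation}
and step to $w=u+(t-u)/t$. The cost of this step is at most
\[
k(t)\le(1+\gamma)\lambda(u)(w-u)\le(1+\gamma)\int_u^w\lambda .
\]
The same inequality shows that $w-u\ge k(u_0)/((1+\gamma)\lambda(x))$, so the path exceeds $x$ after finitely many steps. Therefore
\begin{equation}\label{last}
J(x)\le O(1)+(1+\gamma)V(x)+\text{(cost of the last step)} .
\end{equation}
The last step costs at most $(1+\gamma)\lambda(x)$. Letting $\gamma\to0$, we get
\[
J(x)\le V(x)+\lambda(x)+O(1)\le V(x+1)+O(1).
\]

Next, $\lambda(x)\le2k(2x)$ and $V(x)\ge\frac x2k(x/2)$. So $\lambda(x)=o(V(x))$ under (i) or (ii), which settles these two cases.

Assume (iii). Replacing $f$ by an equivalent function changes $\lambda$, $V$ and the cost bounds $f(t)/t$ by factors $1+o(1)$. We may thus take $f$ convex and increasing on $[u_0,\infty)$. Then $\lambda\ge f'_+$, so $f(u)\le2V(x)$ for $u\in[u_0,x]$ and large $x$. Given $t$ as in \eqref{greedy}, use instead
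\[
\tilde t=\min\Big\{t,\ u+\frac{V(x)}{\gamma\lambda(u)}\Big\}.
\]
If $\tilde t<t$, convexity gives
\[
\frac{f(\tilde t)}{\tilde t-u}\le\frac{f(u)}{\tilde t-u}+\frac{f(t)}{t-u}\le(1+3\gamma)\lambda(u).
\]
Hence \eqref{last} holds with $3\gamma$ in place of $\gamma$. The last step starts at some $u\ge x-1$ and now costs at most $(1+3\gamma)V(x)/(\gamma u)=o(V(x))$. This completes the proof of Theorem \ref{thm:V}.

\section{Exact asymptotics}\label{sec:exact}

We prove Theorem \ref{thm:exact} by showing that
\[
H(y)=e^{S(y)}G(y)
\]
has a positive finite limit. First we show that $H$ is almost harmonic for a tilted chain, and so is bounded away from $0$ and $\infty$. It then remains to exclude oscillations of $H$. Lemma \ref{lem:avg} shows that averages of $H$ over intervals of length $T/\xi(y)$ oscillate little when $T$ is large. Lemma \ref{lem:swap} shows that these averages have the same upper and lower limits as $H$.

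Throughout, $y$ is large and $N$ is a fixed exponent, as large as we like. The symbol $\Ot(g)$ denotes a quantity bounded in absolute value by $Cg(\ln y)^C$ for some constant $C$. By \eqref{H}, \eqref{der} and Lemma \ref{lem:k},
\[
\xi=O(y^{1-\delta}),\qquad\eps=O(y^{-\delta}),\qquad1\le D\le\xi\le y,\qquad m\ge1/\xi .
\]
Put
\[
b=\frac vm+\frac1\xi,\qquad\theta=(sD)^{-\delta/4},\qquad r=\theta\eps bm .
\]
By \eqref{der}, $\theta'=-\frac\delta4\theta\eps b$, and $\theta$ decreases to $0$. Since $\theta\ge y^{-3\delta/4}$ and $\eps m/\xi=1/y$,
\begin{equation}\label{r}
r\ge y^{-2},\qquad y^{-2}\le\eps/y\le\eps^2bm,\qquad\Ot(\eps^2bm)=o(r).
\end{equation}

\begin{lemma}\label{lem:loc}
\textup{(a)} We have $b=O(1)$ and, for fixed integers $j$,
\begin{gather*}
\E_y|X|^j=O(m)\quad(j\ge1),\qquad\E_y|X-m|^j=\Ot(v+y^{-N})\quad(j\ge2),\\
\E_y[|X|^j;X<-\ln y]=O(y^{-N})\quad(j\ge0).
\end{gather*}
\textup{(b)} We have $\eta=O(\eps)$, and both $\xi''$ and $\eta'$ are $\Ot(\eps^2b)$. Each of $\xi$, $m$, $\eps$, $b$, $\theta$ and $v+y^{-N}$ changes only by a factor $1+o(1)$ on $[y-2\ln y,y+2\ln y]$.
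\end{lemma}

\begin{proof}
(a) By \eqref{Xtail}, $\E_y(X^-)^j\le j!\,\xi^{-j}\le j!\,m$. Hence $\E_y(X^+)^j\le\E_yX^+\le2m$, and also $v=O(m)$. The bound on the event $\{X<-\ln y\}$ follows from \eqref{Xtail} and $\xi\to\infty$. Off this event $|X-m|\le1+\ln y$, which gives the bound on central moments.

(b) By \eqref{der}, each of $\xi'/\xi$, $m'/m$ and $1/y$ is $O(\eps b)$, and therefore so is $\eps'/\eps$. By (a), $v'=\Ot(\eps(v+y^{-N}))$. It follows that $(v/m)'$ and $b'$ are $\Ot(\eps b)$. Differentiating $\xi'=(1-m)\eps$ and \eqref{S} gives the bounds on $\xi''$ and $\eta'$. The logarithmic derivatives of the six listed functions are $\Ot(y^{-\delta})$, which proves the last claim.
\end{proof}

\subsection*{The tilted chain}
For a large level $a$ and $y\ge a$, define
\begin{equation}\label{Y}
Y_0=y,\qquad Y_n=\frac{Y_{n-1}}{M_n}-1=\frac{y-\Pi_1-\dots-\Pi_n}{\Pi_n},\qquad\tau=\min\{n:Y_n<a\}.
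\end{equation}
Write $U_n=1/M_n-1$ and $X_n=Y_{n-1}-Y_n=1-Y_{n-1}U_n$. Let $\P^*$ be the law under which, for $n\le\tau$ and given the past, $M_n$ has law $\P_{Y_{n-1}}$. Under $\P^*$, the process $Y_{n\wedge\tau}$ is a positive supermartingale with drift $-m(Y_n)$ before $\tau$. Its paths are therefore bounded and $\sum_{n<\tau}m(Y_n)<\infty$. Hence $\tau<\infty$ a.s., and $Y_\tau\in[a-1,a)$.

Consider a family of functions $W$ of $M$, indexed by $y$ and possibly by a further parameter. Call it \emph{small} if it is bounded above and, uniformly over the family,
\begin{equation}\label{small}
W=\alpha_1(X-m)+\alpha_2(X^2-\E_yX^2)+\Ot\big(\eps^2b(|X|+m)\big)\qquad\text{on }\{X\ge-\ln y\},
\end{equation}
where $\alpha_1$ and $\alpha_2$ are nonrandom and $O(\eps)$.

\begin{lemma}\label{lem:prod}
Fix a small family, and let $a$ be large. Let $\sigma\le\tau$ be a stopping time. For $n\le\sigma$, let $W_n$ be a member of the family with index $Y_{n-1}$, chosen according to the past and evaluated at $M_n$. Then $\Lambda_n=\exp(W_1+\dots+W_n)$ satisfies
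\[
\E^*(\Lambda_\sigma-1)^2\le4\theta(a-1).
\]
\end{lemma}

\begin{proof}
Let $F=\{X\ge-\ln y\}$ and $\Delta=\theta(y-X)-\theta(y)$. On $F$ we have $W=o(1)$ and $\Delta=(\frac\delta4+o(1))\theta\eps bX$, both uniformly. By Lemma \ref{lem:loc}, $\operatorname{Var}_yX^2\le\E_y(X^2-m^2)^2=\Ot(v+y^{-N})$. Since $v\le bm$, that lemma and \eqref{r} give
\[
\E_y[W;F]=o(r),\qquad\E_y[W^2+\Delta^2;F]=o(r),\qquad\E_y[\Delta;F]=(\tfrac\delta4+o(1))r .
\]
Also $\P_y(F^c)=o(r)$, $W$ is bounded above, and $|\Delta|\le1$. Expanding the exponentials, we obtain for large $y$
\[
\E_ye^{2W-\Delta}\le1\le\E_ye^{W+\Delta}.
\]
So, up to time $\sigma$, $\Lambda_n^2e^{-\theta(Y_n)}$ is a supermartingale and $\Lambda_ne^{\theta(Y_n)}$ is a submartingale. The first fact gives $\E^*\Lambda_{n\wedge\sigma}^2\le e^{\theta(a-1)}$, and the same bound for $\Lambda_\sigma$. The submartingale is thus uniformly integrable, whence $\E^*\Lambda_\sigma\ge e^{-\theta(a-1)}$. The claim follows.
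\end{proof}

\begin{lemma}\label{lem:two}
Fix $L>0$. The following two families are small:
\begin{align}
W&=S(y+h)-S(y-X+h/M)-\xi(y)X,\qquad0\le h\le L,\label{W1}\\
W&=\ln M+\ln\xi(y)-\ln\xi(y-X).\label{W2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{W1}, put $\hat y=y+h$ and $\hat X=1-\hat yU$, so that $y-X+h/M=\hat y-\hat X$. Then $W=W^{(1)}+W^{(2)}$, where
\[
W^{(1)}=S(\hat y)-S(\hat y-\hat X)-\xi(\hat y)\hat X,\qquad W^{(2)}=\xi(\hat y)-\xi(y)-(s(\hat y)-s(y))U .
\]
Since $\xi$ increases and $\eta\ge0$, we have $W^{(1)}\le0$ if $\hat X\le0$, and $W^{(1)}\le C\eps$ otherwise. Also $W^{(2)}\le C\eps$.

On $\{X\ge-\ln y\}$ we have $U=\Ot(1/y)$ and $\hat X=X+\Ot(1/y)$. Taylor's formula, Lemma \ref{lem:loc}(b) and \eqref{r} give
\[
W^{(1)}=\eta X-\tfrac12\xi'X^2+\Ot\big(\eps^2b(|X|+m)\big).
\]
This has the form \eqref{small}, because $\eta m=\frac12\xi'\E_yX^2$. Next, with $d=s(\hat y)-s(y)=O(\eps y)$,
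\[
W^{(2)}=\frac dy(X-m)+\big[\Phi(s+d)-\Phi(s)-d\,\Phi'(s)\big].
\]
Since $|\Phi''(s)|=v/y^2\le bm/y^2$, the bracket is $O(\eps^2bm)$.

The variable \eqref{W2} is nonpositive if $X\le0$, and at most $C\eps$ otherwise. We have $(\ln\xi)''=\Ot(\eps^2b)$. Thus, on $\{X\ge-\ln y\}$, it equals
\[
\frac{\xi'}\xi X-U+\Ot(\eps^2b|X|+y^{-2})=\frac{X-m}{my}+\Ot\big(\eps^2b(|X|+m)\big),
\]
and $1/(my)\le\eps$.
\end{proof}

Applying Lemma \ref{lem:prod} to \eqref{W2}, we get, for every stopping time $\sigma\le\tau$,
\begin{equation}\label{track}
\E^*(\Theta_\sigma-1)^2\le4\theta(a-1),\qquad\text{where }\Theta_n=\frac{\Pi_n\,\xi(y)}{\xi(Y_n)} .
\end{equation}

Now let $h\ge0$ and $h_n=h/\Pi_n$. Let $\sigma\le\tau$ be a stopping time such that $h_n\le L$ for $n<\sigma$. If $R-1>y+h$, then some partial sum $\Pi_1+\dots+\Pi_n$ exceeds $y$, so $\tau<\infty$ and $\Pi_\tau>0$. The strong Markov property under $\P$, followed by the change of measure, gives
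\[
G(y+h)=\E\big[G(Y_\sigma+h_\sigma);\ \sigma<\infty,\ \Pi_\sigma>0\big]
=\E^*\Big[e^{-\sum_{n\le\sigma}\xi(Y_{n-1})X_n}\,G(Y_\sigma+h_\sigma)\Big].
\]
Multiply by $e^{S(y+h)}$ and apply Lemma \ref{lem:prod} to \eqref{W1}. For $a$ large, depending on $L$, this yields
\begin{equation}\label{rep}
H(y+h)=\E^*\big[\Lambda_\sigma H(Y_\sigma+h_\sigma)\big],\qquad\E^*(\Lambda_\sigma-1)^2\le4\theta(a-1).
\end{equation}

Take $h=0$ and $\sigma=\tau$. As $H$ is bounded away from $0$ and $\infty$ on $[a-1,a)$, the limits
\[
A=\limsup_{y\to\infty}H(y),\qquad B=\liminf_{y\to\infty}H(y)
\]
are positive and finite. Moreover,
\begin{equation}\label{window}
\sup_{[a-1,a)}H\ge A-o(1),\qquad\inf_{[a-1,a)}H\le B+o(1)\qquad(a\to\infty).
\end{equation}

\subsection*{Absence of oscillations}
It remains to prove that $A=B$. For $T>0$, let
\[
H_T(y)=\frac1T\int_0^TH\big(y+t/\xi(y)\big)\,dt .
\]

\begin{lemma}\label{lem:avg}
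For every $\gamma>0$ there is $T$ such that $\limsup H_T-\liminf H_T\le\gamma$.
\end{lemma}

\begin{proof}
Fix $L\ge2$, let $a$ be large, and put $T=L\xi(a)/2$. For $y\ge a$ and $h=t/\xi(y)$ we have $h_n=t/(\xi(Y_n)\Theta_n)$. Let $\sigma$ be the minimum of $\tau$ and the first $n$ with $T/(\xi(Y_n)\Theta_n)>L$. Then \eqref{rep} holds with this $\sigma$ for all $t\in[0,T]$. Put $L'=T/(\xi(Y_\sigma)\Theta_\sigma)$. Averaging over $t$ and using the boundedness of $H$, we get
\[
H_T(y)=\E^*\Big[\frac1{L'}\int_{Y_\sigma}^{Y_\sigma+L'}H\Big]+o(1).
\]
Here and below, $o(1)$ refers to $a\to\infty$ and is uniform in $y\ge a$.

If $\sigma<\tau$, then $\xi(Y_\sigma)\ge\xi(a)$, and so $\Theta_\sigma<1/2$. By \eqref{track}, with probability $1-o(1)$ we therefore have $\sigma=\tau$, $Y_\sigma\in[a-1,a)$ and $L'=L/2+o(1)$. Hence
\[
\sup_{y\ge a}\Big|H_T(y)-\frac2L\int_a^{a+L/2}H\Big|\le\frac CL+o(1),
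\]
with $C$ independent of $L$. Choose $L$ large, and then $a$ large.
\end{proof}

The next lemma takes the place of a non-lattice assumption. Exchanging two factors $M_i$ preserves $\P$ and $\Pi_n$, but moves $Y_n$ slightly. Many such exchanges spread $Y_n$ over an interval on the scale $1/\xi$.

We use the Efron--Stein and bounded differences inequalities in the following form \cite[Chapters 3 and 6]{BLM}. If $\varphi$ is a function of independent symmetric signs, and changing the $i$th sign changes $\varphi$ by at most $c_i$, then
\begin{equation}\label{ES}
\operatorname{Var}\varphi\le\frac14\sum c_i^2,\qquad\E e^{t(\varphi-\E\varphi)}\le e^{t^2\sum c_i^2/8}\quad(t\in\mathbb R).
\end{equation}

\begin{lemma}\label{lem:swap}
For every $T>0$ we have $\limsup H_T=A$ and $\liminf H_T=B$.
\end{lemma}

\begin{proof}
We treat $A$; the proof for $B$ is the same. Clearly $\limsup H_T\le A$. We shall use twice the bound
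\begin{equation}\label{inv}
|(1/\xi)'|\le\eps/\xi^2=1/(Dy)\le1/y .
\end{equation}

\emph{Step 1: the starting point.}
Define $z_j$ by $s(z_j)=(10/9)^j$, so that $j\asymp\ln z_j$. Since $D\to\infty$, there are infinitely many $j$ with
\begin{equation}\label{good}
\ln D(z_j)-\ln D(z_{j-1})\ge j^{-2}.
\end{equation}
All limits below are taken along these $j$. Put $\beta=\delta/3$ and $K=\lfloor z_j^{1-\beta}/\xi(z_j)\rfloor$, and note that $K\to\infty$. By \eqref{window}, there is $y\in[z_j+K,z_j+K+1)$ with $H(y)\ge A-o(1)$. By \eqref{inv}, $\xi(y)\sim\xi(z_j)$. Hence $s(y)\sim s(z_j)$ and $K\xi(y)\sim y^{1-\beta}$.

Run the chain from $y$ for $n=\lfloor y/4\rfloor$ steps, with $a=y/2$. Then $Y_i\ge3y/4$ for all $i\le n$, so $n<\tau$. Also $Y_K\ge z_j$.

Since $\E^*U_i\le4/(3y)$, Markov's inequality shows that $\sum_{i\le n}U_i\le1/2$ with probability at least $1/3$. In that case $\Pi_n\ge1/2$. By Lemma \ref{lem:loc}(a) and \eqref{track}, the event
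\[
\mathcal F=\Big\{\Pi_n\ge\frac12,\quad\max_{i\le n}U_i\le\frac{2\ln y}y,\quad|\Theta_n-1|\le\frac1{100}\Big\}
\]
therefore has $\P^*(\mathcal F)\ge1/3-o(1)$. On $\mathcal F$, formula \eqref{Y} gives $Y_i\le2y$ for $i\le n$, and
\[
\tfrac13\xi(y)\le\xi(Y_n)\le2\xi(y),\qquad s(Y_n)=\frac{\xi(y)(y-\Pi_1-\dots-\Pi_n)}{\Theta_n}<\tfrac9{10}s(z_j).
\]
So $Y_n<z_{j-1}$, and \eqref{good} yields
\begin{equation}\label{drop}
\ln D(Y_K)-\ln D(Y_n)\ge j^{-2}\qquad\text{on }\mathcal F .
\end{equation}

\emph{Step 2: the factors vary.}
For $K<i\le n$, let $Z_i=(K\xi(y))^2(U_i-U_{i-K})^2$. We claim that
\begin{equation}\label{Z}
\P^*\Big(\mathcal F,\ \sum_iZ_i<8\Big)\to0 .
\end{equation}
Let $\rho$ be the first $i\ge K$ at which one of the following occurs:
\[
\sum_{K<l\le i}(Z_l\wedge1)\ge8,\qquad Y_i>2y,\qquad\max_{l\le i}U_l>\frac{2\ln y}y,\qquad i=n .
\]
For $K<i\le\rho$ we have $Z_i=\Ot(y^{-2\beta})<1$ unless $X_i<-\ln Y_{i-1}$. The conditional variance of $U_i$ given the past is $v(Y_{i-1})/Y_{i-1}^2$. By Lemma \ref{lem:loc}(a), the conditional mean of $Z_i\wedge1$ is thus at least $\frac15y^{-2\beta}v(Y_{i-1})-O(y^{-N})$. Since $\sum_{K<i\le\rho}(Z_i\wedge1)\le9$, we get
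\[
\E^*\sum_{K<i\le\rho}v(Y_{i-1})=O(y^{2\beta}).
\]
On the other hand, $(\ln D)'=\eps v/m$ and $\E_yX^+\le2m$. By Lemma \ref{lem:loc}(b), the conditional mean of $(\ln D(Y_{i-1})-\ln D(Y_i))^+$ is $O\big(y^{-\delta}(v(Y_{i-1})+y^{-N})\big)$. Hence
\[
\E^*\big(\ln D(Y_K)-\ln D(Y_\rho)\big)^+=O(y^{2\beta-\delta})=o(j^{-2}).
\]
On the event in \eqref{Z} we have $\rho=n$. So \eqref{Z} follows from \eqref{drop} and Markov's inequality.

Cut $\{1,\dots,n\}$ into consecutive intervals of length $K$, the last one possibly shorter. Split the pairs $(i-K,i)$ into two classes, according to the parity of the interval containing $i$. The pairs in one class are disjoint. They lie in disjoint \emph{blocks}, each made of two adjacent intervals. We label a pair by its larger index $i$. By \eqref{Z}, one of the two classes, call it $\mathcal M$, satisfies
\begin{equation}\label{seventh}
\P^*\Big(\mathcal F,\ \sum_{i\in\mathcal M}Z_i\ge4\Big)\ge\frac17 .
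\end{equation}

\emph{Step 3: exchanging factors.}
Let $\Omega$ be the set of sequences $(U_1,\dots,U_n)$ with $\Pi_n\ge1/2$, $\max U_i\le2\ln y/y$ and $\sum_{\mathcal M}Z_i\ge4$. For $i\in\mathcal M$, let $\pi_i$ be the product of all $M_l$ preceding the block of $i$, and put
\[
d_i=\frac{K\xi(y)\,\pi_i}{2\Pi_n}\,|U_i-U_{i-K}| .
\]
The set $\Omega$ and the numbers $d_i$ are unchanged when the entries of any pairs in $\mathcal M$ are exchanged. On $\Omega$ we have $d_i^2\ge Z_i/4$ and $d_i=\Ot(y^{-\beta})$. Among the pairs with $d_i>0$, let $\mathcal I$ be the shortest initial segment with $\sum_{\mathcal I}d_i^2\ge1$. Then $\sum_{\mathcal I}d_i^2=1+o(1)$.

Exchanges of pairs in $\mathcal I$ partition $\Omega$ into finite \emph{orbits}. Under $\P$, given the orbit, the signs $e_i=\operatorname{sgn}(U_{i-K}-U_i)$, $i\in\mathcal I$, are independent and symmetric. Let $\overline Y$ be the mean of $Y_n$ over the orbit, and let
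\[
\varphi=\xi(y)(Y_n-\overline Y).
\]

Exchanging the pair $i$ multiplies the $K$ products $\Pi_{i-K},\dots,\Pi_{i-1}$ by $(1+U_{i-K})/(1+U_i)$, and leaves the other products unchanged. Each of these $K$ products is $(1+o(1))\pi_i$, because $K\max U_l\to0$. By \eqref{Y}, changing $e_i$ from $-1$ to $1$ therefore increases $\varphi$ by $(2+o(1))d_i$, uniformly in $i$, in the other signs and in the orbit. By \eqref{ES}, the centred variable $\varphi-\sum_{\mathcal I}e_id_i$ has variance $o(1)$, and $e^{4|\varphi|}$ has bounded mean. By the central limit theorem, the law of $\varphi$ on the orbit tends to $N(0,1)$, uniformly over orbits.

On $\Omega$ we have $\sum U_i\le1$, so $Y_n$ varies by at most $3K$ over an orbit. Suppose that the orbit meets $\mathcal F$. Then \eqref{inv} and $K/y=o(1/\xi(y))$ give
\begin{equation}\label{flat}
\tfrac14\xi(y)\le\xi\le S'\le4\xi(y)\qquad\text{on }[\overline Y-4K,\overline Y+4K].
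\end{equation}

\emph{Step 4: conclusion.}
Consider the measure $\nu=\Lambda_n\P^*$ from \eqref{rep}, with $h=0$ and $\sigma=n$. Its density with respect to $\P$ is $e^{S(y)-S(Y_n)}$, and its total variation distance from $\P^*$ tends to $0$. We have $\int H(Y_n)\,d\nu=H(y)\ge A-o(1)$, while $H(Y_n)\le A+o(1)$. Hence
\[
\int|H(Y_n)-A|\,d\nu\to0 .
\]
By \eqref{seventh}, the orbits meeting $\mathcal F$ have total $\nu$-measure at least $1/8$. So for each $j$ we can choose one of them on which the conditional $\nu$-mean of $|H(Y_n)-A|$ is $o(1)$.

By \eqref{flat}, the conditional law of $\nu$ on this orbit has density at least $e^{-4|\varphi|}/C$ with respect to the uniform law. By Step 3, for any fixed open interval $I$, the conditional $\nu$-probability of $\{\varphi\in I\}$ stays bounded away from $0$. Consequently, $I$ contains a point $t$ with $H(\overline Y+t/\xi(y))=A+o(1)$.

Since $G$ is nonincreasing, \eqref{flat} also gives
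\[
H\big(\overline Y+t'/\xi(y)\big)\le e^{4(t'-t)}H\big(\overline Y+t/\xi(y)\big)
\]
for $t\le t'$ in any bounded set. Apply the preceding paragraph to the intervals of a fine partition, and compare each point with a chosen point on either side of it. This shows that $H(\overline Y+t/\xi(y))\to A$ locally uniformly in $t$. As $T/\xi(\overline Y)\le4T/\xi(y)$, we conclude that $H_T(\overline Y)\to A$.
\end{proof}

Lemmas \ref{lem:avg} and \ref{lem:swap} give $A=B$, and Theorem \ref{thm:exact} is proved.

\section{Optimality of the exponents}\label{sec:ex}

We prove Proposition \ref{prop:sharp}. Let $t_1$ be large and $t_{j+1}=e^{t_j}$. Put $\P(U=1/t_{j+1})=\exp(-t_j^\alpha)$ for $j\ge1$, and place the remaining mass on $M=0$. Then \eqref{std} holds and $k(x)=O(x^\alpha)$. For large $j$, write
\[
t=t_j,\qquad\kappa=t^\alpha,\qquad\kappa_0=(\ln t)^\alpha .
\]
We have $\P(U=1/t)=e^{-\kappa_0}$ and $\P(U\le e^{-t})=(1+O(t^{-2}))e^{-\kappa}$. All other values of $U$ are at least $1/\ln t$.

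\subsection*{Case I: $\alpha>1$}
A step that crosses $t+1$ requires $U<1/t$, so $J(t+1)\ge\kappa-o(1)$. For $y<t+1$ we have
\[
\lambda(y)\le\min\Big\{\frac{\kappa_0(t+1)}{t+1-y},\ 2\kappa\Big\}.
\]
Hence $V(t+1)=O(\kappa_0t\ln t)=o(\kappa)$. By Theorem \ref{thm:J}, $-\ln\P(R>x)\not\sim V(x)$.

\subsection*{Case II: $1/2<\alpha<1$}
This case suffices for the second assertion. Let $g(y)=\kappa_0t/(t-y)$. For $t/2\le y\le t-1$ we have $1\le\xi\le2\kappa$ by Lemma \ref{lem:k}, and \eqref{xi} reads
\[
e^{(\xi-g)(1-y/t)}+(1+O(t^{-2}))e^{\xi-\kappa}+O(t^{-2})=1 .
\]
Thus $\xi\le(g\wedge\kappa)+o(1)$. If $\xi\le\kappa-2\ln t$, the equation forces $\xi=g-o(1)$. In either case $\xi=(g\wedge\kappa)+O(\ln t)$.

Define $y_*$ by $g(y_*)=\kappa$, so that $t-y_*=\kappa_0t^{1-\alpha}\to\infty$. On $I=[y_*-1,y_*+1]$ we have $g\sim\kappa$ and
\[
g'\sim\mu:=t^{2\alpha-1}/\kappa_0 .
\]
By \eqref{der}, $2\eta\le\xi/y+(\ln D)'$, so $\int_I\eta=O(\ln t)$. Suppose that \eqref{exact} holds. Then
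\begin{equation}\label{inc}
\ln G(u)-\ln G(u')=\int_u^{u'}(g\wedge\kappa)+O(\ln t),\qquad u\le u',\quad u,u'\in I .
\end{equation}
Let $u_0=y_*+1/2$ and $u_{i+1}=u_i-\kappa_0/g(u_i)$. Let $n=O(\kappa)$ be the first index with $u_n\le y_*$. For $i<n$, equation \eqref{Geq} gives
\[
G(u_i)\le e^{-\kappa_0}G(u_{i+1})+2e^{-\kappa}G(u_i-1)+G(u_i+\sqrt t).
\]
By \eqref{inc}, the second term is at most $e^{-\mu/9}G(u_i)$. By \eqref{exact} and $S'\ge1$, the third is at most $2e^{-\sqrt t}G(u_i)$. Iterating, we obtain
\[
\ln G(u_n)-\ln G(u_0)+o(1)\ge n\kappa_0=\sum_{i<n}g(u_i)(u_i-u_{i+1})\ge\int_{u_n}^{u_0}g\ge\int_{u_n}^{u_0}(g\wedge\kappa)+\frac\mu9 .
\]
Since $\mu/\ln t\to\infty$, this contradicts \eqref{inc}.

\section{Concluding remarks}\label{sec:rem}

The first three items answer the three concluding remarks of \cite{K17}.

\begin{enumerate}
\item \emph{Convexity is not needed in the third case of \eqref{BK}.} For every $u>1$ we have $k(y)\le\lambda(y)\le k(uy)\,u/(u-1)$. If $f\in R(1)$, this gives $\lambda\sim k$, and Karamata's theorem gives $V\sim f$. By Theorem \ref{thm:V}, $-\ln\P(R>x)\sim f(x)$.

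\item \emph{Negative values of $M$ do not affect the logarithmic tail.} Let $Q=1$, $|M|<1$ and $\operatorname{ess\,sup}M=1$, and define $J$ from $M^+$. Then $-\ln\P(R>x)\sim J(x)$, with no condition on the law of $M$ near $-1$.

Indeed, a long run of factors close to $1$ shows that $\P(R\ge0)>0$, and the argument of Section \ref{sec:low} gives $\P(R>x)\ge\P(R\ge0)e^{-J(x)}$. Conversely, $\psi(r)=\max\{r,1-r\}$ satisfies
\[
\psi(1+Mr)\le1-M^-+|M|\,\psi(r).
\]
So $R$ is stochastically dominated by the perpetuity generated by $(|M|,1-M^-)$, to which Theorem \ref{thm:J} applies. For that pair, a step with $M<0$ never leads upwards from a point $u\ge1$. Its cost function is therefore $J+O(1)$.

\item \emph{For $f(x)=\exp(2x-\cos x)$, the ratio $\ln\P(R>x)/f(x)$ has no limit.} This $f$ is convex, so $-\ln\P(R>x)\sim V(x)$. For large $x$ we have $\lambda(x+2\pi)=e^{4\pi}\lambda(x)$, and hence $(V(x+2\pi)-V(x))/f(x)$ is positive and periodic. If $V/f$ had a limit, this function would be constant, and $\lambda$ would be a constant multiple of $f'$.

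The minimizer $t$ in the definition of $\lambda(y)$ satisfies $t-y=f(t)/f'(t)\ge1/3$. So $\lambda(y+h)\le\lambda(y)/(1-3h)$ for small $h>0$, which would give $f''/f'\le3$. But
\[
\frac{f''(y)}{f'(y)}=2+\sin y+\frac{\cos y}{2+\sin y}
\]
exceeds $3$ just to the left of $\pi/2$, modulo $2\pi$.

\item Theorem \ref{thm:exact} leaves some questions open. We do not identify the constant $C$, and we do not treat random $Q$, so the theorem does not contain the result of \cite{II26}. We also do not decide the borderline case $k(x)=O(x^{1/2})$. For $f\in R(\rho)$ with $\rho\ge2$ we obtain only logarithmic asymptotics.
\end{enumerate}

\end{document}
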